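\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Scott sentences of solvable groups]{A finitely presented solvable group whose $\Sigma^0_3$ Scott sentence is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated group has a $\Sigma^0_3$ Scott sentence. Harrison-Trainor and Ho used small cancellation theory to build a computable finitely generated group with no simpler one. We build such a group which is finitely presented and solvable, of derived length at most four. It has solvable word problem, its index set is $\Sigma^0_3$ $m$-complete, and it is isomorphic to a proper retract of itself. We also give an example of derived length three, the least possible, which is defined by three relations in the variety of solvable groups of that length.
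\end{abstract}

\maketitle

\section{Introduction}

To describe a group with a finite generating tuple $\bar g$, it is enough to say:
\begin{quote}
\emph{some tuple $\bar x$ satisfies exactly the relations that $\bar g$ does, and each $y$ equals one of the words in $\bar x$.}
\end{quote}
This is a $\Sigma^0_3$ sentence of the infinitary logic $\mathcal{L}_{\omega_1\omega}$. Free groups, polycyclic groups and many other familiar groups have a simpler description, which is d-$\Sigma^0_2$: the conjunction of a $\Sigma^0_2$ sentence and a $\Pi^0_2$ sentence. Harrison-Trainor and Ho \cite{HH} found a computable finitely generated group with no such description. Their group is given by infinitely many relations and contains non-abelian free subgroups. They asked whether there is a finitely presented example with solvable word problem. We show that there is one, and that it can be taken to be a solvable group.

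\subsection{Scott sentences and index sets}

A \emph{Scott sentence} for a countable group $G$ is a sentence of $\mathcal{L}_{\omega_1\omega}$ whose only countable model, up to isomorphism, is $G$. See \cite{HT} for the hierarchy of such sentences. The \emph{index set} of $G$ is the set of indices of computable copies of $G$. A finitely generated group has a computable copy exactly when its word problem is solvable.

A subgroup $H$ of $G$ is \emph{$\Sigma^0_1$-elementary} if every existential sentence with parameters in $H$ which holds in $G$ also holds in $H$. Following \cite{HH}, a finitely generated group is \emph{self-reflective} if it is isomorphic to a proper $\Sigma^0_1$-elementary subgroup of itself. We need only one result from computable structure theory.

\begin{theorem}[Harrison-Trainor and Ho \cite{HH}]\label{thm:HH}
A finitely generated group has a \textup{d-}$\Sigma^0_2$ Scott sentence if and only if it is not self-reflective. If it is computable and self-reflective, then its index set is $\Sigma^0_3$ $m$-complete.
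\end{theorem}

\subsection{Summary of prior results}

The $\Sigma^0_3$ upper bound is due to Knight and Saraph \cite{KS}. Ho \cite{Ho} gave d-$\Sigma^0_2$ Scott sentences for polycyclic groups and for several other families of solvable groups. Alvir, Knight, and McCoy \cite{AKM} characterized the finitely generated groups with a d-$\Sigma^0_2$ Scott sentence by the definability of the orbits of generating tuples. The universality theorem of \cite{HH2} produces further finitely generated self-reflective groups from other structures.

For finitely presented groups, Harrison-Trainor gave a purely algebraic criterion (see \cite{HT}), and Paolini \cite{Pa1,Pa2} obtained d-$\Sigma^0_2$ Scott sentences from weak forms of the Hopf property. The existence of a finitely presented group with no d-$\Sigma^0_2$ Scott sentence is listed as open in \cite{HT} and in \cite[Question 1.1]{Pa2}. The latter paper also records the older problem of whether a finitely presented group can fail to be weakly Hopfian, that is, be isomorphic to a proper retract of itself.

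\subsection{New results}

Our main theorem settles both problems inside the class of solvable groups.

\begin{theorem}\label{thm:main}
There is a finitely presented solvable group $G$ of derived length at most $4$, with solvable word problem, whose index set is $\Sigma^0_3$ $m$-complete. The group $G$ has no \textup{d-}$\Sigma^0_2$ Scott sentence and is isomorphic to a proper retract of itself.
\end{theorem}

Here $G$ is finitely presented as an abstract group. If we ask only for a finite presentation relative to a solvable variety, then there is a much simpler example, of smaller derived length.

\begin{theorem}\label{thm:three}
The quotient of
\[ \la a,t,m \mid tat^{-1}=a^2,\ ama^{-1}=m^2,\ m^7=1\ra \]
by its third derived subgroup has solvable word problem and $\Sigma^0_3$ $m$-complete index set, and has no \textup{d-}$\Sigma^0_2$ Scott sentence.
\end{theorem}

A standard Hopficity argument, included as Proposition \ref{prop:metabelian}, rules out metabelian examples. So the derived length is optimal in Theorem \ref{thm:three}, and within one of optimal in Theorem \ref{thm:main}.

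Section \ref{sec:general} gives a criterion for a semidirect product to be self-reflective, and Section \ref{sec:three} proves Theorem \ref{thm:three}. Section \ref{sec:fp} shows that certain solvable groups are finitely presented. In Section \ref{sec:main} we obtain $G$ from one of them by adding finitely many relations. The group $G$ has the form $M\rtimes Q$, where $M$ is built from functions on a compact $Q$-space $Y$. The added relations force $Y$ to contain a strictly decreasing chain of invariant clopen sets, which is shifted by an automorphism of $Q$. This shift gives the self-embedding.

The construction draws on several known ideas. Section \ref{sec:fp} develops the method by which Baumslag \cite{Ba} and Remeslennikov \cite{Re} obtained finite presentations of metabelian groups. Shifting an infinitely generated center by an automorphism is the source of Abels' non-Hopfian group \cite{Ab}. Forcing infinitely many central relations from finitely many relations lower in a nilpotent group goes back to Kharlampovich \cite{Kh}. The one-sided inverse in Section \ref{sec:three} is modeled on the isometries in the Hecke algebra of Bost and Connes \cite{BC}.

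\subsection{Open questions}

We have not been able to close the gap between the two theorems.

\begin{question}
Does every finitely presented solvable group of derived length $3$ have a d-$\Sigma^0_2$ Scott sentence?
\end{question}

\section{General theory}\label{sec:general}

As in \cite{HH}, we verify $\Sigma^0_1$-elementarity using retractions.

\begin{lemma}\label{lem:retract}
Let $M$ be a $Q$-module such that $G=M\rtimes Q$ is finitely generated, and let $M_1$ be a proper submodule with $M_1\rtimes Q\cong G$. Suppose that for each finite $S\subseteq M\setminus\{0\}$ there is a $Q$-linear retraction $\rho\colon M\to M_1$ with $0\notin\rho(S)$. Then $G$ is self-reflective and is isomorphic to a proper retract of itself.
\end{lemma}

\begin{proof}
Each $\rho$ extends to a retraction of $G$ onto $M_1\rtimes Q$ with the same kernel. Consider a solution in $G$ of a finite system of equations and inequations with parameters in $M_1\rtimes Q$. Choose a retraction which kills none of the finitely many elements that are required to be non-trivial. It carries the solution to a solution in $M_1\rtimes Q$.
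\end{proof}

The next observation is the argument for finitely presented Hopfian groups (see \cite{Pa1}), carried out in the metabelian variety. We use it only for the lower bound on derived length.

\begin{proposition}\label{prop:metabelian}
No finitely generated metabelian group is self-reflective.
\end{proposition}

\begin{proof}
By Hall \cite{Ha}, finitely generated metabelian groups satisfy the maximal condition on normal subgroups. So such a group $G$ is Hopfian and has a finite presentation $\la\bar g\mid \mathcal R\ra$ as a metabelian group. Let $\iota$ embed $G$ onto a $\Sigma^0_1$-elementary subgroup, and write $\iota(\bar g)=\bar w(\bar g)$. The system $\mathcal R(\bar x)=1$, $\bar w(\bar x)=\iota(\bar g)$ has a solution in $G$, hence in $\iota(G)$. Applying $\iota^{-1}$, we get $\bar x\in G$ with $\mathcal R(\bar x)=1$ and $\bar w(\bar x)=\bar g$. Then $\bar g\mapsto\bar x$ defines a left inverse of $\iota$. This left inverse is onto, so it is an automorphism, and therefore so is $\iota$.
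\end{proof}

\section{Derived length three}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $P$ be the group with the displayed presentation, let $N$ be the normal closure of $m$, and let $B=P/N=\la a,t\mid tat^{-1}=a^2\ra\cong\Z[1/2]\rtimes\Z$. Then $P/N'=M\rtimes B$, where $M$ is the $\F_7B$-module with one generator $m$ and the one relation $am=2m$. This quotient has derived length at most $3$. The first two relations give $a,m\in P'$, and the second then gives $m\in P''$, so $N'\leq P'''$. Hence $P/P'''=M\rtimes B$.

The vectors $bm$, as $b$ runs over representatives of $B/\la a\ra$, form a basis of $M$. Membership in $\la a\ra$ is decidable, so the word problem is solvable.

Every $v\in M$ with $av=2v$ is the image of $m$ under an endomorphism of $M$. Since $t^2at^{-2}=a^4$ and $2^3=1$ in $\F_7$, we have $at^{-2}m=2t^{-2}m$ and $a^4t^2m=2^4t^2m$. So there are endomorphisms $\psi$ and $\varphi$ with
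\[ \psi(m)=t^{-2}m,\qquad \varphi(m)=2\sum_{i=0}^{3}2^{-i}a^it^2m. \]
We have $\psi\varphi(m)=8m=m$, so $\psi\varphi=1$. The vectors $t^2m$ and $at^2m$ are linearly independent, and $\psi$ sends them to $m$ and $2m$. Thus $\psi$ is not injective, and $M_1=\varphi(M)$ is a proper submodule isomorphic to $M$.

For $k\geq1$, the map $\rho_k=\varphi\psi+\varphi^k(1-\varphi\psi)$ is a retraction onto $M_1$. Let $f\neq0$ and $n=(1-\varphi\psi)f$. If $n=0$, then $\rho_k(f)=f$. Otherwise the vectors $\varphi^k(n)$ are distinct, because $\psi^k\varphi^k(n)=n$ while $\psi^k\varphi^j(n)=0$ for $j<k$. In either case $\rho_k(f)=0$ for at most one $k$. Now apply Lemma \ref{lem:retract} and Theorem \ref{thm:HH}.
\end{proof}

\section{Finite presentations}\label{sec:fp}

From now on $q=27$, and vector spaces and tensor products are over $\F_3$ unless we say otherwise. A \emph{tensor functor} is a functor
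\[ \Phi(V)=V^{\otimes k_1}\oplus\cdots\oplus V^{\otimes k_l},\qquad 0\leq k_i\leq 6, \]
where $V^{\otimes0}=\F_3$. A linear map of $V$ acts diagonally on $\Phi(V)$, and we keep the same name for it.

Suppose that $\gamma$ acts on an abelian group $V$ and also names an element of a group $H$. A homomorphism $\varphi\colon V\to H$ is \emph{$\gamma$-equivariant} if $\varphi(\gamma v)=\gamma\varphi(v)\gamma^{-1}$ for all $v$. Each of our proofs that a group $V\rtimes\Delta$ is finitely presented has the same form. We define a finitely presented group $H$ by relations which hold in $V\rtimes\Delta$, and then construct a $\Delta$-equivariant homomorphism $V\to H$. This gives an inverse to the natural map $H\to V\rtimes\Delta$.

\subsection{Pencils}

\begin{definition}
A \emph{pencil of width $r$} on a vector space $V$ consists of commuting injective linear maps $\sigma_1=1,\sigma_2,\ldots,\sigma_s$ of $V$, with $s>2r$, and subspaces $V_0\subseteq V_1\subseteq\cdots$ with union $V$ and $\sigma_jV_n\subseteq V_{n+1}$, such that for each $n\geq1$:
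\begin{enumerate}
\item[(P1)] $V_{n+1}$ has a basis such that each $\sigma_jV_n$ is spanned by part of the basis, and each basis vector lies in $\sigma_jV_n$ for all but at most $r$ values of $j$;
\item[(P2)] $\sigma_iV_n\cap\sigma_jV_n=\sigma_i\sigma_jV_{n-1}$ for $i\neq j$.
\end{enumerate}
\end{definition}

Since $s>2r$, any two vectors of the basis in (P1) lie in a common $\sigma_jV_n$. In particular, $V$ is spanned by the images of $V_1$ under products of the $\sigma_j$.

\begin{lemma}\label{lem:poly}
Let $s\in\{q,q+1\}$, let $\sigma_1=1$, and let $\sigma_2,\ldots,\sigma_s\in\F_q[X]$ be pairwise coprime polynomials of the same degree $w\geq1$. Let $V_n$ be the space of polynomials of degree less than $w(n+q)$. Then multiplication by the $\sigma_j$ gives a pencil of width $1$ on $\F_q[X]$.
\end{lemma}

\begin{proof}
The map $V_{n+1}\to\bigoplus_jV_{n+1}/\sigma_jV_n$ is onto. Indeed, by the Chinese remainder theorem, elements of $V_n$ realize all values in the summands with $j\geq2$, and multiples of $\sigma_2\cdots\sigma_s$ realize all values in the first summand while vanishing in the others. For (P1), take a basis of the kernel together with lifts of bases of the summands. Condition (P2) follows from coprimality by comparing degrees.
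\end{proof}

A direct sum of pencils of width $r$ with the same $s$ is a pencil of width $r$. Given pencils of widths $r$ and $r'$ with the same $s>2(r+r')$, the maps $\sigma_j\otimes\sigma_j'$ and the spaces $V_n\otimes V_n'$ form a pencil of width $r+r'$. Identity maps give a pencil of width $0$ on $\F_3$. As $q>12$, a pencil of width $1$ on $V$ with $s\geq q$ therefore induces a pencil on $\Phi(V)$, with subspaces $\Phi(V_n)$, for every tensor functor $\Phi$.

If $B$ is an $\F_q$-space, then Lemma \ref{lem:poly} gives a pencil on $B[x]$ with the maps $1+cx$, $c\in\F_q$. We call it the \emph{$x$-pencil}. Its subspace $B[x]_1$ consists of the polynomials of degree at most $q$.

\begin{lemma}\label{lem:extend}
Let $V$ carry a pencil, and let $h_1=1,h_2,\ldots,h_s$ be commuting elements of a group $H$. Suppose that a homomorphism $\varphi\colon V_1\to H$ satisfies
\[ \varphi(\sigma_jv)=h_j\varphi(v)h_j^{-1} \]
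for all $j$ and all $v\in V_0$. Then $\varphi$ extends uniquely to a homomorphism $V\to H$ satisfying this identity for all $v\in V$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is defined on $V_n$ and satisfies the identity on $V_{n-1}$. Define $\varphi_j$ on $\sigma_jV_n$ by $\varphi_j(\sigma_jv)=h_j\varphi(v)h_j^{-1}$. For $v\in V_{n-1}$, both $\varphi_i$ and $\varphi_j$ send $\sigma_i\sigma_jv$ to the conjugate of $\varphi(v)$ by $h_ih_j$. By (P2), the $\varphi_j$ agree wherever they overlap.

So each vector of the basis in (P1) has a well-defined image, of order dividing $3$. Any two of these images commute, since they lie in the image of one $\varphi_j$. We obtain a homomorphism on $V_{n+1}$ which extends every $\varphi_j$, including $\varphi_1=\varphi$. This completes the induction. Uniqueness holds because the images of $V_1$ span $V$.
\end{proof}

\subsection{Tensor modules}

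Let
\[ K=\F_q[z,(z-c)^{-1}:c\in\F_q], \]
and let $A\cong\Z^q$ be the group of units generated by the elements $z-c$.

\begin{lemma}\label{lem:torus}
Let $D$ be a direct sum of finitely many copies of $K$. Let $a\in A$ act on each copy as multiplication by $a^w$, where $w\geq1$ depends on the copy. Then $\Phi(D)\rtimes A$ is finitely presented for every tensor functor $\Phi$.
\end{lemma}

\begin{proof}
Let $D^+\subseteq D$ be the sum of the copies of $\F_q[z]$. By Lemma \ref{lem:poly}, the elements $1$ and $z-c$ of $A$ act as a pencil of width $1$ on $D^+$. We call it the \emph{$z$-pencil}. Let $H$ be generated by $A$ and the finite group $\Phi(D_1^+)$, subject to the relations saying that each $z-c$ conjugates $\Phi(D_0^+)$ according to the action.

Lemma \ref{lem:extend} gives $\varphi\colon\Phi(D^+)\to H$, equivariant for each $z-c$. The space $\Phi(D)$ is the directed union of the spaces $a^{-1}\Phi(D^+)$, where $a$ runs over products of the elements $z-c$. So $\varphi(a^{-1}v)=a^{-1}\varphi(v)a$ defines an $A$-equivariant extension to $\Phi(D)$.
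\end{proof}

Now let
\[ E=K[x,y]/(x^{q+2},y^{q+2}),\qquad \omega=x^{q+1}y^{q+1}. \]
Let $W_x$ be the multiplicative group of elements of $K[x]/(x^{q+2})$ with constant term $1$, and define $W_y$ in the same way. The group $W=W_x\times W_y$ acts on $E$ by multiplication. Let $T=A_x\times A_y$ be the product of two copies of $A$, acting $K$-linearly on $E$ by
\[ (a,b)\cdot x^iy^j=a^{q+1-i}\,b^{q+1-j}\,x^iy^j. \]
Conjugation by $(a,b)$ acts on $W$ by the substitution $x\mapsto a^{-1}x$, $y\mapsto b^{-1}y$. Thus the metabelian group
\[ \Gamma=W\rtimes T=(W_x\rtimes A_x)\times(W_y\rtimes A_y) \]
acts $K$-linearly on $E$. \emph{It fixes $K\omega$ pointwise.}

Let $D_x\subseteq E$ consist of the elements of degree at most $q$ in $y$, let $D_y$ consist of those of degree at most $q$ in $x$, and let $D_0=D_x\cap D_y$. Then $\Gamma_x=W_x\rtimes T$ acts on $D_x$, and $\Gamma_y=W_y\rtimes T$ acts on $D_y$. The actions of $A_y$ on $D_x$ and on $D_0$ are of the kind in Lemma \ref{lem:torus}, as is the action of $A_x$ on $D_y$.

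\begin{proposition}\label{prop:tensor}
For every tensor functor $\Phi$, the group $\Phi(E)\rtimes\Gamma$ is finitely presented. In particular, $\Phi(E)$ is a finitely generated $\Gamma$-module.
\end{proposition}

\begin{proof}
We assemble the group from three subgroups.

\begin{claim}
The groups $\Gamma$, $\Phi(D_x)\rtimes\Gamma_x$ and $\Phi(D_y)\rtimes\Gamma_y$ are finitely presented.
\end{claim}

\begin{proof}
We use the theorem of Bieri and Strebel \cite{BS}. For a finitely generated $A$-module $B$, it says that $B\rtimes A$ is finitely presented if and only if, for each non-zero homomorphism $\chi\colon A\to\mathbb R$, the module $B$ is finitely generated over one of the monoids $\{\chi\geq0\}$ and $\{\chi\leq0\}$.

The $A_x$-module $W_x$ is filtered by powers of $x$. Its factors are $q+1$ copies of $K$, with $a$ acting on the $j$th as $a^{-j}$. By Lemma \ref{lem:torus}, with $a$ replaced by $a^{-1}$, the direct sum of these factors satisfies the Bieri--Strebel condition. Hence so does $W_x$, and $W_x\rtimes A_x$ is finitely presented. By symmetry, $\Gamma$, $\Gamma_x$ and $\Gamma_y$ are finitely presented.

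By Lemma \ref{lem:torus}, $\Phi(D_x)\rtimes A_y$ is finitely presented. Amalgamate it with $\Gamma_x$ along $A_y$. Add relations giving the action of a finite generating set of $\Gamma_x$ on finitely many generators of the $A_y$-module $\Phi(D_x)$. Since $A_y$ is central in $\Gamma_x$, these relations determine the action on all of $\Phi(D_x)$. The remaining group is handled symmetrically.
\end{proof}

Let $H$ be the free product of these three groups, with the two copies of each of $\Gamma_x$, $\Gamma_y$ and $\Phi(D_0)$ identified. This takes finitely many relations, since $\Phi(D_0)$ is a finitely generated $T$-module by Lemma \ref{lem:torus}. We have a $\Gamma_x$-equivariant map $\varphi_x\colon\Phi(D_x)\to H$ and a $\Gamma_y$-equivariant map $\varphi_y\colon\Phi(D_y)\to H$, which agree on $\Phi(D_0)$. The proposition follows from the next claim.

\begin{claim}
The maps $\varphi_x$ and $\varphi_y$ extend to a $\Gamma$-equivariant homomorphism $\Phi(E)\to H$.
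\end{claim}

\begin{proof}
Let $\tilde E=K[x,y]/(x^{q+2})$, with its $y$-pencil, and let $\pi\colon\tilde E\to E$ be the quotient map. Let $\tilde E'\subseteq\tilde E$ consist of the elements of degree at most $q$ in $x$. It carries its own $y$-pencil. We identify $\tilde E_1$ with $D_x$ and $\tilde E_1'$ with $D_0$. The spanning property of the $x$-pencil gives the following fact.
\begin{itemize}
\item[$(*)$] Let $B_1,\ldots,B_k$ be $K$-submodules of $K[y]$, with $k\leq6$. Then the tensor product of the spaces $B_i[x]/(x^{q+2})$ is spanned by the $W_x$-translates of tensors whose factors all have degree at most $q$ in $x$.
\end{itemize}

Let $\sigma=1+cy$, regarded both as a map of the pencil and as an element of $W_y$. For $v\in\Phi(\tilde E_0')$, both $v$ and $\sigma v$ lie in $\Phi(D_0)$, where $\varphi_x=\varphi_y$. Hence $\varphi_x(\sigma v)=\sigma\varphi_x(v)\sigma^{-1}$. Since $W_x$ commutes with $\sigma$, fact $(*)$ extends this identity to all $v\in\Phi(\tilde E_0)$. By Lemma \ref{lem:extend}, $\varphi_x$ extends to a homomorphism $\tilde\varphi\colon\Phi(\tilde E)\to H$ which is equivariant for every $1+cy$. By uniqueness, $\tilde\varphi$ is $W_x$-equivariant and agrees with $\varphi_y\circ\pi$ on $\Phi(\tilde E')$.

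The kernel of $\pi$ on $\Phi(\tilde E)$ is a sum of tensor products in which one factor is $y^{q+2}\tilde E$ and the others are $\tilde E$. By $(*)$, this kernel is spanned by the $W_x$-translates of its intersection with $\Phi(\tilde E')$, on which $\tilde\varphi$ is trivial. So $\tilde\varphi$ induces a $W_x$-equivariant map $\varphi\colon\Phi(E)\to H$ extending $\varphi_x$ and $\varphi_y$.

Finally, by $(*)$, $\Phi(E)$ is spanned by the vectors $wv$ with $w\in W_x$ and $v\in\Phi(D_y)$. For $\gamma\in\Gamma_y$ we have $\gamma w\gamma^{-1}\in W_x$, and so
\[ \varphi(\gamma wv)=\varphi\bigl((\gamma w\gamma^{-1})\gamma v\bigr)=\gamma w\,\varphi(v)\,(\gamma w)^{-1}=\gamma\varphi(wv)\gamma^{-1}. \]
Since $W_x$ and $\Gamma_y$ generate $\Gamma$, the claim follows.
\end{proof}

This proves the proposition.
\end{proof}

\subsection{Modules of functions}

Let $\Psi(V)=V\oplus V^{\otimes3}\oplus V$, and put
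\[ L=\Psi(E),\qquad U=\F_3\oplus L\oplus(L\otimes L),\qquad Q=U\rtimes\Gamma. \]
By Proposition \ref{prop:tensor}, $Q$ is finitely presented.

Let $\Omega$ be the compact space $\Hom(L,\F_3)$. An element $u=c+e+\sum e_i\otimes e_i'$ of $U$ defines a function on $\Omega$ by
\[ u(\xi)=c+\xi(e)+\sum\xi(e_i)\xi(e_i'). \]
For a closed $\Gamma$-invariant set $Y\subseteq\Omega$, let $C(Y)$ be the ring of locally constant functions $Y\to\F_7$. Since $2$ has order $3$ in $\F_7^\times$, the formulas
\[ (uf)(\xi)=2^{u(\xi)}f(\xi),\qquad(\gamma f)(\xi)=f(\xi\circ\gamma) \]
make $C(Y)$ a $Q$-module. The characters $\xi\mapsto2^{\xi(e)}$, $e\in L$, form an $\F_7$-basis of $C(\Omega)$. Hence the $U$-submodules of $C(\Omega)$ are its ideals.

\begin{proposition}\label{prop:functions}
The group $(C(\Omega)\oplus C(\Omega))\rtimes Q$ is finitely presented.
\end{proposition}

\begin{proof}
Regard $C(\Omega)\oplus C(\Omega)$ as the module of locally constant functions from $\Omega$ to $\Lambda=\F_7^2$. For a subspace $V\leq L$, let $C_V$ be the group of those functions which depend only on $\xi|_V$, and let $U_V=\F_3\oplus V\oplus(V\otimes V)$. The group $C_V$ is generated by the $V$-translates of the constant functions $\Lambda$.

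Let $D_0^+\subseteq D_0$ carry the $z$-pencil given by the action of $A_y$, and let $V_*$ be the finite space $\Psi((D_0^+)_1)$. Let $H$ be generated by $Q$ and the finite group $C_{V_*}$, subject to relations saying that $U_{V_*}$ acts on $C_{V_*}$ as above and that $\Gamma$ centralizes $\Lambda$. Then $H$ is finitely presented. We write $u\cdot h$ for the conjugate of $h\in H$ by $u\in U$.

Call $V$ \emph{good} if the map $\Lambda\to H$ extends to a $U_V$-equivariant homomorphism $\varphi_V\colon C_V\to H$. Such an extension is unique, so these maps are compatible with restriction. The space $V_*$ is good. Subspaces, $\Gamma$-translates and directed unions of good subspaces are good. It suffices to show that $L$ is good, since $\varphi_L$ is then $\Gamma$-equivariant by uniqueness.

\begin{claim}\label{claim:pairs}
If $V$ has a spanning set any two of whose elements lie in a good subspace, then $V$ is good.
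\end{claim}

\begin{proof}
We may assume that the spanning set is a finite basis $e_1,\ldots,e_n$ with $n\geq3$. By induction, we may also assume that each proper subset spans a good subspace. Put $e=e_n$ and $V'=\la e_1,\ldots,e_{n-1}\ra$.

For $\eta\in\F_3^{n-1}$, let $\delta_\eta$ be the indicator function of the set where $\xi(e_i)=\eta_i$ for all $i<n$. For $\lambda\in\Lambda$ and $a\in\F_3$, put
\[ b^a_\eta(\lambda)=(ae)\cdot\varphi_{V'}(\lambda\delta_\eta). \]
Let $G_\eta$ be the subgroup generated by all the $b^a_\eta(\lambda)$. As $U$ is abelian, each $u\in U_{V'}$ conjugates $b_\eta^a(\lambda)$ to $b_\eta^a(2^{u(\eta)}\lambda)$.

\emph{Step 1. For $i<n$, the elements $e_i\otimes e-\eta_ie$ and $e\otimes e_i-\eta_ie$ centralize $G_\eta$.} Let $u$ be one of them, and let $f$ be $\lambda$ times the indicator function of $\{\xi(e_i)=\eta_i\}$. Then $u$ fixes $f$. Since $\la e_i,e\ra$ is good, $u$ centralizes $\varphi_{V'}(f)$. The function $\lambda\delta_\eta$ is an integer combination of $V'$-translates of $f$, and $U$ is abelian. So $u$ centralizes each $b^a_\eta(\lambda)$.

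\emph{Step 2. If $\eta\neq\theta$, then $G_\eta$ and $G_\theta$ commute.} Choose $i$ with $\eta_i\neq\theta_i$. By Step 1, $u=e_i\otimes e-\eta_ie$ centralizes $G_\eta$ and acts on $G_\theta$ as $(\theta_i-\eta_i)e$ does. The elements $b_\eta^0(\lambda)$ and $b_\theta^0(\mu)$ commute, since both lie in the image of $\varphi_{V'}$. Conjugating by multiples of $u$ and of $e$ shows that $b_\eta^a(\lambda)$ and $b_\theta^{a'}(\mu)$ commute for all $a,a'$.

\emph{Step 3. Each $G_\eta$ is abelian.} Let $\theta$ and $\theta'$ be the two tuples which differ from $\eta$ in exactly the first coordinate. Fix $a,a',\lambda,\mu$, put $c_\eta=[b_\eta^a(\lambda),b_\eta^{a'}(\mu)]$, and define $c_\theta$ and $c_{\theta'}$ in the same way.

The function $\delta_\eta+\delta_\theta+\delta_{\theta'}$ does not depend on $\xi(e_1)$. So the product $b_\eta^a(\lambda)b_\theta^a(\lambda)b_{\theta'}^a(\lambda)$ and the corresponding product for $a',\mu$ both lie in the abelian image of $\varphi_{\la e_2,\ldots,e_n\ra}$. By Step 2, $c_\eta c_\theta c_{\theta'}=1$. Hence $c_\eta$ lies in $G_\theta G_{\theta'}$ and is central in $G_\eta$. In particular, $c_\eta^7=1$.

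Let $u\in U_{V'}$ represent the function $(\xi(e_1)-\theta_1)(\xi(e_1)-\theta_1')$. It centralizes $G_\theta$ and $G_{\theta'}$, and so it centralizes $c_\eta$. But $u(\eta)=2$, so $u$ conjugates each $b_\eta^a(\lambda)$ to its fourth power. Thus $c_\eta=c_\eta^{16}$, which forces $c_\eta=1$.

\emph{Step 4. Construction of $\varphi_V$.} The functions $2^{a\xi(e)}\delta_\eta$ form a basis of the $\F_7$-valued functions of $\xi|_V$. By Steps 2 and 3,
\[ \varphi_V(2^{a\xi(e)}\delta_\eta\lambda)=b_\eta^a(\lambda) \]
defines a homomorphism on $C_V$ which extends $\varphi_{V'}$. It is equivariant for $U_{V'}$ and for $e$. By Step 1, it is also equivariant for $e_i\otimes e$ and $e\otimes e_i$ with $i<n$. It agrees with $\varphi_{\la e\ra}$ on $C_{\la e\ra}$, so the equivariance identity for $e\otimes e$ holds on the constants. The $V$-translates of the constants generate $C_V$, so that identity holds everywhere. The elements we have considered generate $U_V$.
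\end{proof}

Suppose that $V$ carries a pencil of width $1$ with $s\geq q$. Suppose also that $\pi\colon V\to E$ is a linear map which intertwines each $\sigma_j$ with an element of $\Gamma$. If $\Psi(\pi V_n)$ is good and $n\geq1$, then by (P1) for $\Psi(V)$, the space $\Psi(\pi V_{n+1})$ has a spanning set any two of whose elements lie in a $\Gamma$-translate of $\Psi(\pi V_n)$. By Claim \ref{claim:pairs} it is good. Thus, if $\Psi(\pi V_1)$ is good, so is $\Psi(\pi V)$.

We apply this three times. The $z$-pencil shows that $\Psi(D_0^+)$ is good. So $\Psi(D_0)$, a directed union of its $A_y$-translates, is good. The $x$-pencil on the elements of $K[x,y]$ of degree at most $q$ in $y$ then shows that $\Psi(D_x)$ is good. Finally, the $y$-pencil on $K[x,y]/(x^{q+2})$ shows that $\Psi(E)=L$ is good.
\end{proof}

\section{A finitely presented self-reflective group}\label{sec:main}

Recall that $L=E\oplus E^{\otimes3}\oplus E$. In the conditions below, $\xi(e)$ refers to the first summand, and $\xi[e,e',e'']$ is the value of $\xi$ at $e\otimes e'\otimes e''$ in the second. Let $Y$ be the set of $\xi\in\Omega$ such that, for all $e,e',e''\in E$,
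\begin{enumerate}
\item[(a)] $\xi[e,e',\omega]=\xi(e)\,\xi(e')$,
\item[(b)] $\xi[ze,ze',e'']=\xi[e,e',ze'']$,
\item[(c)] $\xi[z\omega,z\omega,e]=\xi[\omega,z\omega,e]$.
\end{enumerate}
There is no condition on the third summand; we will use it to produce retractions. Since $\Gamma$ acts $K$-linearly and fixes $K\omega$, the set $Y$ is closed and $\Gamma$-invariant. For the same reason, the functions
\[ p_j(\xi)=\xi(z^j\omega),\qquad j\in\Z, \]
are $\Gamma$-invariant. Let $Y_j=\{\xi\in Y:p_j(\xi)\neq0\}$, a $\Gamma$-invariant clopen subset of $Y$. Our group is
\[ G=M\rtimes Q,\qquad M=C(Y)\oplus C(Y_0). \]
It has a normal series with the abelian factors $M$, $U$, $W$ and $T$, so it is solvable of derived length at most $4$.

\begin{lemma}\label{lem:fp}
$G$ is finitely presented.
\end{lemma}

\begin{proof}
Conditions (a), (b) and (c) say that $u(\xi)=0$ for all $u$ in the images of three $\Gamma$-linear maps, from $E^{\otimes2}$, $E^{\otimes3}$ and $E$ to $U$. These three modules are finitely generated by Proposition \ref{prop:tensor}. So $\Omega\setminus Y$ is the union of the $\Gamma$-translates of one clopen set $O$.

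By compactness, a locally constant function which vanishes on $Y$ is supported on finitely many translates of $O$. Submodules of $C(\Omega)$ are ideals, so the indicator function of $O$ generates the kernel of $C(\Omega)\to C(Y)$ as a $Q$-module. The same argument applies to $Y_0$, with $O\cup\{p_0=0\}$ in place of $O$. Thus $G$ is obtained from the group of Proposition \ref{prop:functions} by adding two relations.
\end{proof}

We next determine the points of $Y$. Let $R=\F_3[z^{\pm1}]$. Make $E$ an $R$-module by multiplication, and make $E\otimes E$ an $R$-module by letting $z$ act as $z\otimes z$. Put
\[ r=z\omega\otimes z\omega-\omega\otimes z\omega,\qquad P=(E\otimes E)/Rr. \]
Conditions (b) and (c) together say that the restriction of $\xi$ to $E^{\otimes3}$ factors through $P\otimes_RE$.

\begin{lemma}\label{lem:flat}
The $R$-module $P$ is torsion-free. Hence $d\mapsto d\otimes\omega$ embeds $P$ in $P\otimes_RE$.
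\end{lemma}

\begin{proof}
The module $E\otimes E$ is a direct sum of copies of the ring $K\otimes K$. Write $z_1=z\otimes1$ and $z_2=1\otimes z$, so that $g\in R$ acts as $g(z_1z_2)$. The ring $K\otimes K$ is a product of three copies of
\[ \F_q[z_1,z_2,(z_1-c)^{-1},(z_2-c)^{-1}:c\in\F_q], \]
so it is torsion-free over $R$.

A non-unit $g\in R$ stays a non-unit in $K\otimes K$. Indeed, $g$ has a non-zero root in $\overline{\F}_3$, and this root is a product of two elements outside $\F_q$. On the other hand, in the copy $K\omega\otimes K\omega$, the element $r$ is the unit $(z_1-1)z_2$.

Suppose that $gd=hr$, with $g,h\in R$ and $g\neq0$. Then $d$ lies in the same copy as $r$, and after canceling we may assume that $g$ and $h$ are coprime in $R$. It follows that $g$ divides $r$ in $K\otimes K$. So $g$ is a unit of $R$, and $d\in Rr$.

Torsion-free modules over the principal ideal domain $R$ are flat. As $R\omega\cong R$ is a submodule of $E$, the second statement follows.
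\end{proof}

Call a linear functional $\chi$ on $E$ \emph{admissible} if $\chi\otimes\chi$ vanishes on $Rr$. Writing $p_j=\chi(z^j\omega)$, this says that
\begin{equation}\label{eq:rec}
p_{j+1}^2=p_jp_{j+1}\qquad\text{for all }j\in\Z.
\end{equation}
By Lemma \ref{lem:flat}, a point of $Y$ consists of three pieces of data:
\begin{itemize}
\item an admissible functional $\chi$ on the first summand of $L$;
\item a functional on $P\otimes_RE$ which extends $\chi\otimes\chi$ on $P\otimes\omega\cong P$;
\item an arbitrary functional on the third summand.
\end{itemize}
In particular, every admissible $\chi$ extends to a point of $Y$.

\begin{lemma}\label{lem:SR}
$G$ is self-reflective and is isomorphic to a proper retract of itself.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $Y_1\subseteq Y_0$. Extending functions by zero, we regard $M_1=C(Y)\oplus C(Y_1)$ as a submodule of $M$. Let $Z=Y_0\setminus Y_1$. We check the hypotheses of Lemma \ref{lem:retract}.

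\begin{claim}
$M_1\rtimes Q$ is isomorphic to $G$.
\end{claim}

\begin{proof}
Let $\alpha$ be the linear automorphism of $L$ which acts on the three summands as $z$, as $z\otimes z\otimes1$, and as the identity. It commutes with $\Gamma$. So it induces an automorphism of $Q$, acting naturally on $U$ and trivially on $\Gamma$.

The map $\xi\mapsto\xi\circ\alpha$ and its inverse preserve condition (a). They also preserve (b) and (c) taken together, because $\alpha$ preserves the kernel of $E^{\otimes3}\to P\otimes_RE$. Moreover, $p_j(\xi\circ\alpha)=p_{j+1}(\xi)$. So $\xi\mapsto\xi\circ\alpha$ maps $Y$ onto $Y$ and $Y_1$ onto $Y_0$.

The formula $(\alpha f)(\xi)=f(\xi\circ\alpha)$ therefore gives an isomorphism of abelian groups $M\to M_1$. It satisfies $\alpha(uf)=(\alpha u)(\alpha f)$ for $u\in U$, and it commutes with $\Gamma$. Together with the automorphism of $Q$, it gives the required isomorphism.
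\end{proof}

\begin{claim}
$M_1\neq M$.
\end{claim}

\begin{proof}
The vectors $z^j\omega$ are linearly independent. So there is a functional $\chi$ with $p_j=1$ for $j\leq0$ and $p_j=0$ for $j>0$. It is admissible, and any point of $Y$ which extends it lies in $Z$.
\end{proof}

\begin{claim}
For every finite $S\subseteq M\setminus\{0\}$ there is a $Q$-linear retraction $M\to M_1$ which kills no element of $S$.
\end{claim}

\begin{proof}
Let $v$ belong to the copy of $K\omega$ in the third summand of $L$, and let $h_v$ be the indicator function of $\{\xi(v)=0\}$. The functions $h_v$, $1_Z$ and $1_{Y_1}$ are $\Gamma$-invariant. Hence
\[ \rho_v(f,g)=(f+h_v1_Zg,\ 1_{Y_1}g) \]
is a $Q$-linear retraction onto $M_1$. Here $1_Zg$ is extended by zero to $Y$.

Choose finite subspaces $X_1,X_2,X_3$ of the three summands of $L$ such that, for each $(f,g)\in S$, the functions $f$ and $1_Zg$ depend only on the restriction of $\xi$ to $X_1\oplus X_2\oplus X_3$. Since $K\omega$ is infinite, we can take $v\notin X_3$. Any point of $Y$ can then be modified to take any value at $v$, without leaving $Y$ and without changing this restriction.

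Suppose that $\rho_v(f,g)=0$ with $(f,g)\in S$. Taking $\xi(v)=1$ shows that $f=0$. Taking $\xi(v)=0$ then shows that $1_Zg=0$. Also $1_{Y_1}g=0$, so $(f,g)=0$, a contradiction.
\end{proof}

The lemma now follows from Lemma \ref{lem:retract}.
\end{proof}

\begin{proposition}\label{prop:computable}
$G$ has solvable word problem.
\end{proposition}

\begin{proof}
The group $Q$ and its action on $L$ are computable. An element of $C(\Omega)$ can be stored as a table of values on $\Hom(X,\F_3)$, where $X=X_1\oplus X_2\oplus X_3$ is a finite subspace of $L$ with $\omega\in X_1$. The group operations are effective on such tables. So we need only decide whether a function vanishes on $Y$, or on $Y_0$. For this it suffices to decide whether a given functional $\xi_0$ on $X$ extends to a point of $Y$.

\emph{Step 1. Given $v\in E^{\otimes3}$, we can decide whether its image in $P\otimes_RE$ lies in $P\otimes\omega$, and if so find $d_v\in E\otimes E$ such that this image is $d_v\otimes\omega$.}

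Let $F\subseteq E$ consist of the elements with coefficients in $\F_q[z^{\pm1}]$. It is a free $R$-module with a basis $\omega_1=\omega,\omega_2,\ldots,\omega_l$. Multiplication by a suitable power of $z^q-z$ carries any element of $E$ into $F$. So we can compute a non-zero $g\in R$ and $d_i\in E\otimes E$ such that
\[ gv=\sum_id_i\otimes\omega_i\qquad\text{in }P\otimes_RE. \]
By Lemma \ref{lem:flat}, $P\otimes_RE$ is torsion-free and contains $P\otimes_RF=\bigoplus_iP\otimes\omega_i$. Therefore $v\in P\otimes\omega$ if and only if $d_i\in Rr$ for all $i>1$ and $d_1=gd+hr$ for some $d\in E\otimes E$ and $h\in R$. In that case we take $d_v=d$.

To test whether $d_i\in Rr$, check that $d_i$ lies in $K\omega\otimes K\omega$ and that $d_i/r$ is a Laurent polynomial in $z_1z_2$ over $\F_3$. For the condition on $d_1$, we may take $h$ from a finite set of representatives of $R/gR$. What remains are finitely many divisibility tests in $K\otimes K$. These are effective, by factoring polynomials over $\F_q$.

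\emph{Step 2. The decision procedure.} Let $X_2^*$ be the set of $v\in X_2$ whose image lies in $P\otimes\omega$. By our description of the points of $Y$, the functional $\xi_0$ extends to a point of $Y$ if and only if some admissible $\chi$ extends $\xi_0|_{X_1}$ and satisfies
\begin{equation}\label{eq:match}
(\chi\otimes\chi)(d_v)=\xi_0(v)\qquad\text{for all }v\in X_2^*.
\end{equation}
Indeed, \eqref{eq:match} says exactly that $\xi_0|_{X_2}$ descends to the image of $X_2$ in $P\otimes_RE$ and agrees with $\chi\otimes\chi$ where that image meets $P\otimes\omega$. This is the condition for the two functionals to have a common extension.

Compute a finite subspace $X'\leq E$ containing $X_1$ such that each $d_v$ lies in $X'\otimes X'$. Enlarge it so that $X'\cap R\omega$ is the span of the $z^j\omega$ with $|j|\leq n$, for some $n$. A functional on $X'$ extends to an admissible functional if and only if it satisfies \eqref{eq:rec} for $-n\leq j<n$. For the converse direction, put $p_j=p_{-n}$ for $j<-n$ and $p_j=0$ for $j>n$, and then extend linearly to $E$. So it is enough to inspect the finitely many functionals on $X'$.
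\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is solvable of derived length at most $4$. It is finitely presented by Lemma \ref{lem:fp}, and it has solvable word problem by Proposition \ref{prop:computable}. By Lemma \ref{lem:SR}, it is self-reflective and isomorphic to a proper retract of itself. By Theorem \ref{thm:HH}, it has no d-$\Sigma^0_2$ Scott sentence and its index set is $\Sigma^0_3$ $m$-complete.
\end{proof}

\end{document}
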